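\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\kk}{\kappa^\kappa}
\newcommand{\klk}{\kappa^{<\kappa}}
\newcommand{\dk}{2^\kappa}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\thru}{{\uparrow}}
\newcommand{\cc}{{}^\frown}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Sig}{\boldsymbol{\Sigma}^1_1}
\newcommand{\Del}{\boldsymbol{\Delta}^1_1}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IC}{\mathbb{C}_\kappa}
\newcommand{\IS}{\mathbb{S}_\kappa}
\newcommand{\IM}{\mathbb{M}_\kappa}
\newcommand{\IL}{\mathbb{L}_\kappa}
\newcommand{\IR}{\mathbb{R}_\kappa}
\newcommand{\IV}{\mathbb{V}_\kappa}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Question}[Thm]{Question}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Example}[Thm]{Example}
\newtheorem{Remark}[Thm]{Remark}

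\title{Short Proofs for Regularity Properties\\ on the Generalized Reals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the independence and separation theorems of Friedman,
Khomskii and Kulikov on the measurability of $\Del$ subsets of $\kk$ and $\dk$.
Along the way we show that $\Del$ Miller measurability yields unbounded
$\kappa$-reals whether or not $\kappa$ is inaccessible.
\end{abstract}

\section{Introduction}

A forcing $\IP$ whose conditions are trees determines a notion of
$\IP$-measurability, of which the Baire property is the basic example
\cite{Ik}. On $\omega^\omega$, analytic sets are measurable for the usual
forcings, and independence begins at the level $\boldsymbol{\Delta}^1_2$
\cite{JS,BL}. For an uncountable regular $\kappa=\klk$ the picture changes. The
club filter is a $\Sig$ set without the Baire property \cite{HS}, while all
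$\Del$ sets have this property after $\kappa^+$ many $\kappa$-Cohen reals are
added \cite{FHK}.

Friedman, Khomskii and Kulikov \cite{FKK} extended this picture to other
forcings. Write $\Del(\IP)$ for ``all $\Del$ sets are $\IP$-measurable''. Their
general result is the following. Its main part is the consistency statement in
(3), whose exact hypotheses are given in Theorem~\ref{iteration}.

\begin{Thm}[{\cite[Section 3]{FKK}}]\label{first}
Let $\IP$ be a ${<}\kappa$-closed $\kappa$-tree-like forcing.
\begin{enumerate}
\item If $\IP$ is topological or satisfies Axiom A$^*$, then Borel sets are
$\IP$-measurable.
\item If $\IP$ consists of $\kappa$-Sacks trees, or of $\kappa$-Miller trees,
then some $\Sig$ set is not $\IP$-measurable.
\item $\Del(\IP)$ fails in $L$. It holds after a suitable $\kappa^+$-iteration
of $\IP$ if $\IP$ has the $\kappa^+$-c.c.\ or satisfies Axiom A$^*$.
\end{enumerate}
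\end{Thm}

Their paper culminates in a separation of the Silver and Sacks properties from
the Mathias, Laver, Cohen and Miller properties.

\begin{Thm}[{\cite[Theorem 4.11]{FKK}}]\label{second}
Let $\kappa$ be inaccessible. It is consistent that $\Del(\IV)$ and $\Del(\IS)$
are true and that $\Del(\IR)$, $\Del(\IL)$, $\Del(\IC)$, $\Del(\IM)$ are all
false.
\end{Thm}

We prove both theorems directly. There are three simplifications.
\begin{enumerate}
\item The iteration theorem is proved in \cite{FKK} through a strong form of
properness and reals generic over elementary submodels. We use neither. The
bodies of incompatible trees meet in a null set, and this alone lets us read a
$\Sig$ witness off $\kappa$ many conditions.
\item The longest proof in \cite{FKK} is that of Lemma 4.4, which derives
unbounded reals from $\Del(\IM)$. It builds auxiliary ${<}\kappa$-branching
trees and bounds all their branches. We bound a single branch. The argument
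takes two paragraphs and treats four forcings at once, so the implications
between their regularity properties are not needed. It also does not use
inaccessibility, which answers \cite[Question 4.6]{FKK}.
\item For Theorem~\ref{second} we replace the iteration of Silver forcing by a
product. One fusion lemma then gives both measurability and boundedness, and no
preservation theorem for iterations is needed.
\end{enumerate}

Theorem~\ref{second} and the Axiom A$^*$ case of the iteration theorem are
proved exactly as stated in \cite{FKK}. In the chain condition case we make
explicit two assumptions that the proof in \cite{FKK} uses tacitly. We do not
prove that case without them; see Remark~\ref{tacit}. Closure of $\IP$ is not
listed in \cite{FKK} as a hypothesis for the two counterexamples, but
Remark~\ref{closure} shows that it cannot be omitted.

Several ideas are borrowed. The plan of applying $\Sig$-absoluteness to one
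generic real of the iteration is that of \cite{FKK}. Reading names by Borel
functions is standard in the classical theory \cite{Za}. Colouring reals by the
parity of a rank comes from Brendle and L\"owe \cite[Theorem 6.1]{BL}, and is
also used in \cite{FKK}. Our fusion is a version of Kanamori's \cite{Ka};
products of $\kappa$-Sacks and $\kappa$-Silver forcing are considered in
\cite[Section 5.1]{BBFM}. The proofs of Theorem~\ref{first}\,(1) and (2) are
adaptations of known ones, included for completeness.

Section~\ref{s2} collects background. Theorem~\ref{first} is proved in
Section~\ref{s3} and Theorem~\ref{second} in Section~\ref{s4}.
Section~\ref{s5} lists two questions. Numbered references to \cite{FKK} are to
the arXiv version.

\section{Generalized Baire spaces}\label{s2}

Throughout, $\kappa$ is regular and uncountable, and $\klk=\kappa$. The material
in this section is standard.

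\subsection{Topology}

The spaces $\kk$ and $\dk$ have the basic open sets
$[s]=\{x\mid s\subseteq x\}$, for $|s|<\kappa$. Their elements are called
\emph{$\kappa$-reals}. The \emph{body} $[T]$ of a tree $T$ is its set of branches
of length $\kappa$, and $T\thru s$ is the tree of nodes of $T$ comparable with
$s$. The Borel sets are generated from the basic open sets by complements and
$\kappa$-unions. A set is $\Sig$ if it has the form
\[
p[U]=\{x\mid \exists w\in\kk\ \forall i<\kappa\ (x\res i,w\res i)\in U\}
\]
for a tree $U$ of pairs. It is $\Del$ if its complement is $\Sig$ as well.

Every set of $\kappa$-reals that is $\Sigma_1$-definable with parameters over
$H(\kappa^+)$ is $\Sig$ (see \cite{Lu}). This is because a transitive set of
size $\kappa$ is coded by a relation on $\kappa$, and well-foundedness of such a
relation is a closed condition.

\subsection{Absoluteness}

\begin{Lem}[Folklore]\label{abs}
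$\Sig$ statements are absolute between a model and its extensions by
${<}\kappa$-closed forcing. In particular, an empty Borel set stays empty when
its code is reinterpreted in such an extension.
\end{Lem}

\begin{proof}
Such a statement says that a ground model tree has a branch. If $q$ forces that
$\dot w$ is a branch, take a decreasing sequence of conditions $q_i\le q$
deciding $\dot w\res i$, for $i<\kappa$. The union of the decided values is a
branch in the ground model.
\end{proof}

\subsection{Ranks from $L[r]$}\label{ranks}

Let $r\subseteq\kappa$ be such that $\klk\subseteq L[r]$ and
$(\kappa^+)^{L[r]}=\kappa^+$. Consider the sets $L_\gamma[r]$, for
$\kappa<\gamma<\kappa^+$, that satisfy ZFC without Power Set together with
``every set has size at most $\kappa$''. List them in increasing order as
$\langle M_\xi\mid\xi<\kappa^+\rangle$. By condensation their union is
$H(\kappa^+)^{L[r]}$. Each $M_\xi$ is an element of $M_{\xi+1}$ and has size
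$\kappa$ there.

\begin{Lem}\label{parity}
Let $\lhd$ be either equality or the relation $\forall i\ x(i)<g(i)$. Suppose
that for every $\kappa$-real $x$ there is $g\in L[r]$ with $x\lhd g$. Let
$\rho(x)$ be the least $\xi$ such that $M_\xi$ contains such a $g$. Then
$\{x\mid\rho(x)\text{ is even}\}$ is $\Del$.
\end{Lem}

\begin{proof}
The map $\xi\mapsto\langle M_\eta\mid\eta\le\xi\rangle$ is $\Sigma_1$ over
$H(\kappa^+)$ in the parameters $\kappa,r$. Given this sequence,
``$\rho(x)=\xi$'' needs only bounded quantifiers. So ``$\rho(x)$ is even'' and
``$\rho(x)$ is odd'' are both $\Sigma_1$.
\end{proof}

\section{Regularity properties}\label{s3}

\subsection{Tree-like forcings}

\begin{Def}
A forcing $\IP$ is \emph{$\kappa$-tree-like} if its conditions are pruned,
${<}\kappa$-closed subtrees of $\klk$ or $2^{<\kappa}$, ordered by inclusion, if
$T\thru s\in\IP$ whenever $s\in T\in\IP$, and if membership in $\IP$ is absolute.
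To exclude trivialities, every condition has a splitting node.

A set $A$ is \emph{null} if every $T\in\IP$ has an extension $S$ with
$[S]\cap A=\varnothing$, and \emph{meager} if it is a union of $\kappa$ null
sets. It is \emph{$\IP$-measurable} if every $T$ has an extension $S$ such that
$[S]\setminus A$ or $[S]\cap A$ is meager.
\end{Def}

Thus $A$ is not $\IP$-measurable if $[T]\setminus N$ meets both $A$ and its
complement for all $T\in\IP$ and all meager $N$. We write $\dot x_{\rm gen}$ for
the generic real, the unique common branch of the trees in the generic filter.
For $E\subseteq\IP$ put $[E]=\bigcup_{R\in E}[R]$.

\begin{Example}\label{examples}
Call a node \emph{club-splitting} if its set of immediate successors contains a
club. A \emph{$\kappa$-Sacks tree} is a pruned, ${<}\kappa$-closed subtree of
$2^{<\kappa}$ in which the splitting nodes are cofinal and closed under limits
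of length ${<}\kappa$. These trees form $\IS$. Those whose branches are
unrestricted on a club and prescribed elsewhere form $\kappa$-Silver forcing
$\IV$. A \emph{$\kappa$-Miller tree} is defined like a $\kappa$-Sacks tree, using
increasing sequences in $\klk$ and club-splitting nodes.

For the $\kappa$-Cohen, $\kappa$-Miller, $\kappa$-Laver and $\kappa$-Mathias
forcings $\IC,\IM,\IL,\IR$ see \cite[Example 3.2]{FKK}. For
Theorem~\ref{second} we need only that they are ${<}\kappa$-closed and that each
condition has a node with $\kappa$ immediate successors. Here we take $\IC$ on
$\kk$. The version on $\dk$ gives an equivalent statement $\Del(\IC)$, because
concatenating the blocks $0^{x(i)}\cc1$ maps $\kk$ homeomorphically onto a
comeager Borel subset of $\dk$.
\end{Example}

\begin{Def}
$\IP$ is \emph{topological} if $[S]\cap[T]\ne\varnothing$ implies that $S$ and
$T$ are compatible. It satisfies \emph{Axiom A$^*$} if there are orderings
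$\le_i$ $(i<\kappa)$, decreasing with $i$ and with ${\le_0}={\le}$, such that:
\begin{enumerate}
\item[(a)] if $\lambda\le\kappa$ and $T_j\le_iT_i$ for $i\le j<\lambda$, then
some $S$ has $S\le_iT_i$ for all $i<\lambda$;
\item[(b)] if $D$ is dense below $T$ and $i<\kappa$, there are $S\le_iT$ and
$E\subseteq D$, predense below $S$, with $|E|\le\kappa$ and $[S]\subseteq[E]$.
\end{enumerate}
\end{Def}

Using (b) at successor steps, and (a) at limits and at the end, we obtain the
only consequence of Axiom A$^*$ that we need:
\begin{quote}
(F)\quad If the sets $D_i$ $(i<\kappa)$ are dense below $T$, there are $S\le T$
and $E_i\subseteq D_i$ with $|E_i|\le\kappa$ and $[S]\subseteq[E_i]$ for all $i$.
\end{quote}
In particular, under Axiom A$^*$ meager sets are null. Given null sets $N_i$,
apply (F) to $D_i=\{R\mid[R]\cap N_i=\varnothing\}$.

\begin{Lem}[Folklore]\label{null}
If $R,R'$ are incompatible, then $[R]\cap[R']$ is null. If $E$ is predense below
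$S$, then $[S]\setminus[E]$ is null.
\end{Lem}

\begin{proof}
If $Q\not\le R$, take $s\in Q\setminus R$; then $[Q\thru s]\cap[R]=\varnothing$.
This proves the first claim, since no $Q$ is below both $R$ and $R'$. For the
second, either $Q\not\le S$ and the same remark applies, or $Q$ has an extension
below a member of $E$.
\end{proof}

\subsection{Regularity of Borel sets}

\begin{Thm}
If $\IP$ is topological or satisfies Axiom A$^*$, then all Borel sets are
$\IP$-measurable.
\end{Thm}

\begin{proof}
For a basic open set $[s]$, restrict the given condition to a node of length
$|s|$. Complements are trivial. So let $A=\bigcup_{i<\kappa}A_i$ with each $A_i$
measurable, and fix $T$. We are done if $[S]\setminus A_i$ is meager for some
$S\le T$ and some $i$. Otherwise each
$D_i=\{R\le T\mid[R]\cap A_i\text{ is meager}\}$ is dense below $T$. Under
Axiom A$^*$, (F) now gives $S\le T$ with $[S]\cap A$ meager.

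If $\IP$ is topological, take a maximal antichain $E_i\subseteq D_i$. Its members
have disjoint bodies. For $R\in E_i$ write
$[R]\cap A_i=\bigcup_{j<\kappa}N_{R,j}$ with $N_{R,j}$ null. Each
$\bigcup_{R\in E_i}N_{R,j}$ is null, since a condition whose body meets it can be
extended below a single $R$, and then to avoid $N_{R,j}$. So $[E_i]\cap A_i$ is
meager. By Lemma~\ref{null}, $[T]\cap A$ is meager.
\end{proof}

\subsection{Regularity of $\Sig$ sets}

The next argument is that of Halko and Shelah \cite{HS}, as extended in
\cite{FKK}.

\begin{Thm}\label{analytic}
If $\IP$ is ${<}\kappa$-closed and consists of $\kappa$-Sacks trees, or of
$\kappa$-Miller trees, then some $\Sig$ set is not $\IP$-measurable.
\end{Thm}

\begin{proof}
In the Sacks case let $Z=\{1\}$. In the Miller case let $Z\subseteq\kappa$ be
stationary and co-stationary, and read ``splitting'' as ``club-splitting''. The
set $A=\{x\mid x(i)\in Z\text{ for club many }i\}$ is $\Sig$.

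Fix $T$, null sets $N_i$ $(i<\kappa)$ and $Y\in\{Z,\kappa\setminus Z\}$. Choose
decreasing conditions $T_i\le T$ and strictly increasing nodes $s_i$ such that
$s_i$ is splitting in $T_i=T_i\thru s_i$ and $[T_i]\cap N_i=\varnothing$. At a
limit $\lambda$, the node $s=\bigcup_{i<\lambda}s_i$ is splitting in each $T_j$,
$j<\lambda$, because the $s_i$ with $j\le i<\lambda$ are. Hence some $a\in Y$ has
$s\cc a\in T_j$ for all $j<\lambda$. We choose $T_\lambda$ below all the
$T_j\thru(s\cc a)$.

Then $\bigcup_is_i$ lies in $[T]\setminus\bigcup_iN_i$ and takes values in $Y$ on
a club. The two choices of $Y$ give a point in $A$ and a point outside $A$.
\end{proof}

\begin{Remark}\label{closure}
Closure is needed here and in Lemma~\ref{inL}. Let $C_0=\kappa$, and let
$C_{n+1}$ be the set of limit points of $C_n$. Let $\IP$ consist of the
$\kappa$-Sacks trees with bodies
$\{x\supseteq s\mid x\text{ vanishes outside }|s|\cup C_n\}$. For each $n$, the
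reals taking the value $1$ unboundedly often outside $C_n$ form a null set. For
each $i<\kappa$, so do the reals vanishing outside $i\cup\bigcap_nC_n$. These
sets cover $\dk$, so every set is $\IP$-measurable.
\end{Remark}

\subsection{Regularity of $\Del$ sets}

We begin with a construction that will be used again in Section~\ref{s4}.

\begin{Lem}\label{scheme}
Let $\IP$ be ${<}\kappa$-closed and $\mu\in\{2,\kappa\}$. Suppose every condition
has a node with at least $\mu$ immediate successors. For every $T\in\IP$ and
meager $N$ there are nodes $t_\sigma$ $(\sigma\in\mu^{<\kappa})$ such that:
\begin{enumerate}
\item[(a)] $\sigma\subsetneq\tau$ implies $t_\sigma\subsetneq t_\tau$, and hence
$|t_\sigma|\ge|\sigma|$;
\item[(b)] $t_{\sigma\cc\beta}(|t_\sigma|)$ is strictly increasing in
$\beta<\mu$, and hence is at least $\beta$;
\item[(c)] $e(y):=\bigcup_{i<\kappa}t_{y\res i}$ lies in $[T]\setminus N$ for
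every $y\in\mu^\kappa$.
\end{enumerate}
\end{Lem}

\begin{proof}
Write $N=\bigcup_{i<\kappa}N_i$ with $N_i$ null. We choose $t_\sigma$ together
with a condition $T_\sigma$, by recursion. For $\sigma=\varnothing$ start from
$T$. For $\sigma=\tau\cc\beta$ start from $T_\tau\thru(t_\tau\cc a)$, where $a$
is the $\beta$-th ordinal with $t_\tau\cc a\in T_\tau$. For $\sigma$ of limit
length start from a lower bound of the $T_{\sigma\res i}$. Extend the starting
condition so that its body misses $N_{|\sigma|}$. In the result pick a node
$t_\sigma$ with at least $\mu$ immediate successors, and restrict to $t_\sigma$
to get $T_\sigma$.

A splitting node of a condition below $T_\tau\thru(t_\tau\cc a)$ extends
$t_\tau\cc a$. This gives (a) and (b). For (c), note that
$e(y)\in[T_{y\res i}]$ for every $i$.
\end{proof}

\begin{Lem}\label{inL}
If $V=L$ and $\IP$ is ${<}\kappa$-closed, then $\Del(\IP)$ fails.
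\end{Lem}

\begin{proof}
Use Lemma~\ref{parity} with equality and $r=\varnothing$. Given $T$ and a meager
$N$, apply Lemma~\ref{scheme} with $\mu=2$. For all large $\xi$ the family
$\langle t_\sigma\rangle$ belongs to $M_\xi$. Diagonalizing in $M_{\xi+1}$, find
$y\in\dk\cap M_{\xi+1}\setminus M_\xi$. Each of $y$ and $e(y)$ is computed from
the other and the family, so $\rho(e(y))=\xi+1$. Thus $\rho$ takes both even and
odd values on $[T]\setminus N$.
\end{proof}

We come to the iteration theorem \cite[Theorem 3.15]{FKK}. As usual, $\IP$ is
reinterpreted at each stage, and assumptions on $\IP$ refer to every stage.

\begin{Thm}\label{iteration}
Let $\IP$ be ${<}\kappa$-closed and $\kappa$-tree-like. Let $W=V[G]$ be an
extension by a $\kappa^+$-iteration of $\IP$ in which every $\kappa$-real belongs
to some $V[G_\alpha]$, $\alpha<\kappa^+$. Then $W\models\Del(\IP)$ in each of the
following cases.
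\begin{enumerate}
\item Supports have size ${<}\kappa$, $\IP$ has the $\kappa^+$-c.c., and predense
subsets of $\IP$ in any $V[G_\alpha]$ remain predense in $W$.
\item Supports have size ${\le}\kappa$, and $\IP$ satisfies Axiom A$^*$.
\end{enumerate}
\end{Thm}

\begin{proof}
The tails of the iteration are ${<}\kappa$-closed, so Lemma~\ref{abs} applies
between every $V[G_\alpha]$ and $W$. In $W$, let $T\in\IP$, and let $p[U]$ and
$p[U']$ be complementary. Supports are bounded in $\kappa^+$. So by density there
is a stage $\beta$ such that $T,U,U'\in V[G_\beta]$ and $T$ belongs to the filter
added at stage $\beta$. By symmetry, suppose that the real added at this stage
lies in $p[U]$. By Lemma~\ref{abs} it does so in $V[G_{\beta+1}]$. Hence in
$V[G_\beta]$ there are $T'\le T$ and a name $\dot w$ with
\[
T'\Vdash(\dot x_{\rm gen},\dot w)\in[U].
\]

Work in $V[G_\beta]$. Let $D_i$ be the set of $R\le T'$ that have just one node
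of length $i$ and decide $\dot w\res i$. It is dense below $T'$. In case (1), let
$S=T'$ and let $E_i\subseteq D_i$ be a maximal antichain. In case (2), take $S$
and the $E_i$ from (F). In both cases $|E_i|\le\kappa$. Let $N$ be the union of
the following Borel sets, of which there are at most $\kappa$:
\[
[S]\setminus[E_i]\quad(i<\kappa),\qquad\qquad
[R]\cap[R']\quad\bigl(R,R'\in\textstyle\bigcup_iE_i\text{ incompatible}\bigr).
\]
Each is null, by Lemma~\ref{null} or because it is empty.

Now reinterpret these sets in $W$. We claim that $[S]\setminus N\subseteq p[U]$.
Given $x\in[S]\setminus N$, choose $R_i\in E_i$ with $x\in[R_i]$, and let $w_i$
be the value that $R_i$ gives to $\dot w\res i$. The only node of $R_i$ of length
$i$ is $x\res i$, so $(x\res i,w_i)\in U$. Since $x\notin N$, any two of the
$R_i$ are compatible in $V[G_\beta]$. So the $w_i$ cohere, and $\bigcup_iw_i$
witnesses $x\in p[U]$.

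It remains to find $S'\le S$ such that $[S']\cap N$ is meager in $W$. In
case~(2), $N$ is null in $V[G_\beta]$. Take $S'\le S$ there with
$[S']\cap N=\varnothing$; this persists by Lemma~\ref{abs}. In case~(1), let $X$
be one of the displayed sets. The conditions whose bodies miss $X$ are dense in
$V[G_\beta]$. In $W$ they are still predense, and their bodies still miss $X$. So
$X$ is null in $W$, and $S'=S$ works.
\end{proof}

\begin{Remark}\label{tacit}
In case (1), the statement in \cite{FKK} mentions neither that $\kappa$-reals
appear at intermediate stages nor that predensity persists. The proof there uses
both. It starts by placing the parameters in some $V[G_\alpha]$. Later it takes a
submodel in $V[G_\beta]$ and concludes, in $W$, that almost all reals are generic
over it.

Both assumptions hold for $\IC$, $\IL$ and $\IR$, the forcings to which case (1)
is applied. The first holds because their iterations have the $\kappa^+$-c.c., by
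the usual $\Delta$-system argument on stems. For the second, two conditions are
compatible just when the longer of their stems lies in both trees. So the failure
of predensity of a set of size $\kappa$ is a $\Sig$ statement, and
Lemma~\ref{abs} applies. By the chain condition, such sets suffice.
\end{Remark}

\section{Regularity properties for $\Del$ sets}\label{s4}

\subsection{Unbounded reals}

For $\IP=\IM$ and inaccessible $\kappa$, the next theorem is
\cite[Lemma 4.4]{FKK}. The recursion defining $y$ below is a familiar device from
the study of strongly dominating reals; compare \cite[Section 4]{KKLW}.

\begin{Thm}\label{unbounded}
Let $\IP$ be ${<}\kappa$-closed and $\kappa$-tree-like, and suppose every
condition has a node with $\kappa$ immediate successors. If $\Del(\IP)$ holds,
then for every $r\subseteq\kappa$ some $x\in\kk$ is not eventually dominated by
any member of $L[r]$.
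\end{Thm}

\begin{proof}
Suppose that $\kk\cap L[r]$ is dominating. Enlarge $r$ so that it codes an
enumeration of $\klk$. No family of size $\kappa$ is dominating, so
$(\kappa^+)^{L[r]}=\kappa^+$. Since $\kappa$ is regular, every function from
$\kappa$ to $\kappa$ lies everywhere below one in $L[r]$. Via the enumeration,
the same is true of functions from $\klk$ to $\kappa$. Let $\rho(x)$ be the least
$\xi$ such that $x$ lies everywhere below a member of $M_\xi$. By
Lemma~\ref{parity}, it suffices to show that $\rho$ takes both even and odd
values on $[T]\setminus N$, for every $T\in\IP$ and meager $N$.

Apply Lemma~\ref{scheme} with $\mu=\kappa$. Choose $h:\klk\to\kappa$ in $L[r]$
such that $h(\sigma)$ exceeds the length and all the values of $t_\sigma$. Let
$\xi$ be any ordinal with $h\in M_\xi$. In $M_{\xi+1}$ there is an increasing
$f\in\kk$ that eventually strictly dominates every member of $\kk\cap M_\xi$.
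Define $y\in M_{\xi+1}$ by the recursion
\[
y(i)=f(h(y\res i)),
\]
and let $x=e(y)\in[T]\setminus N$. For every $i$ we have
\[
x(i)=t_{y\res(i+1)}(i)<h(y\res(i+1)),
\]
so $\rho(x)\le\xi+1$. On the other hand, at the unboundedly many places
$n_i=|t_{y\res i}|$, Lemma~\ref{scheme}\,(b) gives
\[
x(n_i)\ge y(i)=f(h(y\res i))\ge f(n_i).
\]
So no member of $M_\xi$ bounds $x$, and $\rho(x)=\xi+1$. As $\xi$ can be any
sufficiently large ordinal below $\kappa^+$, both parities occur.
\end{proof}

\subsection{Separating the statements $\Del(\IP)$}

Now let $\kappa$ be inaccessible. Let $\IQ$ consist of the partial functions $p$
from $\kappa^+\times\kappa$ to $2$ such that $|p|\le\kappa$ and, for every $\xi$,
the set $\{i\mid(\xi,i)\notin\dom p\}$ contains a club. The order is reverse
inclusion. This is the product of $\kappa^+$ copies of $\kappa$-Silver forcing
with supports of size ${\le}\kappa$, and it is ${<}\kappa$-closed. The
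\emph{support} of $p$ is the projection of $\dom p$ to $\kappa^+$.

\begin{Lem}\label{fusion}
Let $p\in\IQ$, and let $D_i$ $(i<\kappa)$ be open dense. There are $q\le p$ and
an increasing sequence of sets $F_i\subseteq(\kappa^+\times\kappa)\setminus\dom q$
of size ${<}\kappa$ such that $q\cup u\in D_i$ for every $i$ and every
$u:F_i\to2$.
\end{Lem}

\begin{proof}
We build decreasing conditions $p_i$, with $p_0=p$ and unions at limits. As each
$p_j$ appears, list its support in length at most $\kappa$. Let $X_i$ consist of
the first $i$ entries of the lists with $j<i$, and put
\[
F_i=(X_i\times(i+1))\setminus\dom p_i.
\]
To get $p_{i+1}$, run through the fewer than $\kappa$ functions $u:F_i\to2$,
starting from $p_i$ and taking unions at limits. At each step add $u$ to the
current condition, extend into $D_i$, and erase the values on $F_i$. Then
$\dom p_{i+1}$ misses $F_i$, and $p_{i+1}\cup u\in D_i$ for all $u$. By induction
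on $j\ge i$, the set $F_i$ misses $\dom p_j$ and is contained in $F_j$.

We only have to check that $q=\bigcup_ip_i$ is a condition. Let $\xi$ be in its
support, say $\xi\in X_k$. For each $j$ choose a club $C_j$ such that
$\{\xi\}\times C_j$ misses $\dom p_j$. If $i>k$ is a limit ordinal in the
diagonal intersection of the $C_j$, then $(\xi,i)\notin\dom p_i$. Hence
$(\xi,i)\in F_i$, and so $(\xi,i)\notin\dom q$. These $i$ form a club.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{second}]
Let $G$ be $\IQ$-generic over $L$, and let $g=\bigcup G$. By closure, $\kappa$
remains inaccessible. Two conditions are compatible whenever their union is a
function, so $G=\{p\in\IQ\mid p\subseteq g\}$. Write $\IQ_\alpha$ and $G_\alpha$
for the restrictions to $\alpha\times\kappa$.

\medskip\noindent\emph{The four failures.}
Let $z\in\kk\cap L[G]$, and let $D_i$ be the set of conditions deciding
$\dot z(i)$. By density, some $q\in G$ is as in Lemma~\ref{fusion}. Then $z(i)$
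is the value decided by $q\cup(g\res F_i)$. Since $2^{|F_i|}<\kappa$, the
function $z$ is bounded by one in $L$. By Theorem~\ref{unbounded}, $\Del(\IP)$
fails for $\IP=\IR,\IL,\IC,\IM$.

We also see that $z\in L[G_\alpha]$ as soon as
$\bigcup_iF_i\subseteq\alpha\times\kappa$. So every $\kappa$-real lies in some
$L[G_\alpha]$ with $\alpha<\kappa^+$.

\medskip\noindent\emph{Silver and Sacks measurability.}
Let $p[U]$ and $p[U']$ be complementary subsets of $\dk$ in $L[G]$. We first find
a $\kappa$-Silver tree whose body lies in one of them. Choose $\alpha$ with
$U,U'\in L[G_\alpha]$, and let $c=g(\alpha,\cdot)$. By symmetry suppose that
$c\in p[U]$. Take a $\IQ_\alpha$-name $\dot U$ for $U$, a $\IQ$-name $\dot w$,
and a condition in $G$ forcing $(\dot c,\dot w)\in[\dot U]$. Let $D_i$ be the set
of conditions that are defined on all of $\{\alpha\}\times i$ and decide
$\dot w\res i$. Below the chosen condition, find $q\in G$ and sets $F_i$ as in
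Lemma~\ref{fusion}.

Let $x\in\dk\cap L[G]$ be any extension of the partial function
$q(\alpha,\cdot)$. Obtain $g^x$ from $g$ by replacing $g(\alpha,\cdot)$ with $x$.
By closure, $q_i=q\cup(g^x\res F_i)$ belongs to $L$, and so to $D_i$. The
conditions $q_i$ decrease, so the values $w_i$ that they give to $\dot w\res i$
cohere. Also $q_i$ forces $\dot c\res i=x\res i$, and therefore
\[
q_i\Vdash(x\res i,w_i)\in\dot U.
\]
Since $\IQ$ is a product and $\dot U$ is a $\IQ_\alpha$-name, the restriction of
$q_i$ to $\alpha\times\kappa$ forces the same statement. That restriction is
contained in $g$, so it belongs to $G_\alpha$. Hence $(x\res i,w_i)\in U$ for all
$i$, and $x\in p[U]$. As $q(\alpha,\cdot)$ is undefined on a club, these $x$
include all the branches of a $\kappa$-Silver tree.

Finally, let $A\subseteq\dk$ be $\Del$ and let $T$ be a $\kappa$-Sacks tree. Let
$\pi(x)$ be the branch of $T$ that turns in direction $x(i)$ at its $i$-th
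splitting node. The set $\pi^{-1}[A]$ is $\Del$, so it contains or misses the
body of a $\kappa$-Silver tree. The image of that body under $\pi$ is the body of
a $\kappa$-Sacks subtree of $T$, which is a $\kappa$-Silver tree if $T$ is. This
proves $\Del(\IS)$ and $\Del(\IV)$.
\end{proof}

\section{Open questions}\label{s5}

The first question concerns the assumptions discussed in Remark~\ref{tacit}.

\begin{Question}
Does Theorem~\ref{iteration}\,(1) hold without the assumption that predense sets
remain predense?
\end{Question}

For $\kappa$-Laver forcing, Theorem~\ref{unbounded} gives only unbounded reals,
so it does not settle \cite[Question 4.7]{FKK}.

\begin{Question}
Assuming $\Del(\IL)$, must there be a dominating $\kappa$-real over each $L[r]$?
\end{Question}

\begin{thebibliography}{99}

\bibitem{BBFM} J.~Brendle, A.~Brooke-Taylor, S.-D.~Friedman and D.~Montoya,
Cicho\'n's diagram for uncountable cardinals, \emph{Israel J. Math.} 225 (2018),
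959--1010.

\bibitem{BL} J.~Brendle and B.~L\"owe, Solovay-type characterizations for
forcing-algebras, \emph{J. Symbolic Logic} 64 (1999), 1307--1323.

\bibitem{FHK} S.-D.~Friedman, T.~Hyttinen and V.~Kulikov, Generalized descriptive
set theory and classification theory, \emph{Mem. Amer. Math. Soc.} 230 (2014),
no.~1081.

\bibitem{FKK} S.-D.~Friedman, Y.~Khomskii and V.~Kulikov, Regularity properties
on the generalized reals, \emph{Ann. Pure Appl. Logic} 167 (2016), 408--430;
arXiv:1408.5582.

\bibitem{HS} A.~Halko and S.~Shelah, On strong measure zero subsets of
${}^\kappa2$, \emph{Fund. Math.} 170 (2001), 219--229.

\bibitem{JS} J.~Ihoda (H.~Judah) and S.~Shelah, $\Delta^1_2$-sets of reals,
\emph{Ann. Pure Appl. Logic} 42 (1989), 207--223.

\bibitem{Ik} D.~Ikegami, Forcing absoluteness and regularity properties,
\emph{Ann. Pure Appl. Logic} 161 (2010), 879--894.

\bibitem{Ka} A.~Kanamori, Perfect-set forcing for uncountable cardinals,
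\emph{Ann. Math. Logic} 19 (1980), 97--114.

\bibitem{KKLW} Y.~Khomskii, M.~Koelbing, G.~Laguzzi and W.~Wohofsky, Laver trees
in the generalized Baire space, arXiv:2009.01886.

\bibitem{Lu} P.~L\"ucke, $\Sigma^1_1$-definability at uncountable regular
cardinals, \emph{J. Symbolic Logic} 77 (2012), 1011--1046.

\bibitem{Za} J.~Zapletal, \emph{Forcing Idealized}, Cambridge Tracts in
Mathematics 174, Cambridge University Press, 2008.

\end{thebibliography}

\end{document}
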